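\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\St{\mathcal{S}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Intersecting Families of Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite set $\Lambda$ of positive integers. Two tilings of a $1\times n$ board by tiles with lengths in $\Lambda$ \emph{intersect} if they contain the same tile in the same position.

We prove Tompkins's conjecture that, for large $n$, no intersecting family of tilings is larger than the family of all tilings that begin with a shortest tile. This was known when the shortest length divides all the others. When $\sum_{\lambda\in\Lambda}2^{-\lambda/\min\Lambda}>1$ we also show that this family and its mirror image are the only extremal families.
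\end{abstract}

\section{Introduction}
Call a family of sets \emph{intersecting} if it has no two disjoint members. The simplest examples are the \emph{stars}, which consist of all the available sets containing one fixed element. When is a star best possible? For sets of a given size the answer is classical.

\begin{theorem}[Erd\H os, Ko and Rado \cite{EKR}]
If $n\geq 2r$ then an intersecting family of $r$-subsets of an $n$-set has at most $\binom{n-1}{r-1}$ members.
\end{theorem}

Butler, Horn and Tressler \cite{BHT} asked the same question for tilings, regarding a tiling as the set of its tiles. They answered it for domino tilings of $2\times n$ and $3\times 2n$ boards. The first of these is a problem in one dimension, since a domino tiling of a $2\times n$ board amounts to a tiling of an interval by tiles of lengths $1$ and $2$.

More generally, let $\Lambda$ be a non-empty set of positive integers, which we call \emph{lengths}. A \emph{tile} is an interval $[x,x+\lambda]$ with $x\in\mathbb{Z}$ and $\lambda\in\Lambda$. A \emph{tiling} of an interval is a set of non-overlapping tiles whose union is that interval, and its \emph{cuts} are the endpoints of its tiles. We often identify a tiling with the word formed by the lengths of its tiles. Let $\T_n$ be the set of tilings of $[0,n]$, and put $t_n=|\T_n|$ and $a=\min\Lambda$. The two \emph{endpoint stars}
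\[
\St=\{T\in\T_n:[0,a]\in T\},\qquad \St'=\{T\in\T_n:[n-a,n]\in T\}
\]
each have $t_{n-a}$ members. Tompkins extended the result for $\Lambda=\{1,2\}$ as follows.

\begin{theorem}[Tompkins \cite{TOM}]
\label{TOMthm}
If $1\in\Lambda$ and $\A\subseteq\T_n$ is intersecting then $|\A|\leq t_{n-1}$.
\end{theorem}

Without the length $1$ the endpoint stars need not be optimal on short boards. For example, they are empty when $\Lambda=\{2,3\}$ and $n=3$. Tompkins conjectured that such failures die out.

\begin{conjecture}[Tompkins \cite{TOM}]
\label{TOMcon}
Let $\Lambda$ be finite and let $n$ be sufficiently large. If $\A\subseteq\T_n$ is intersecting then $|\A|\leq t_{n-a}$.
\end{conjecture}

We prove this conjecture. Theorem \ref{TOMthm} is proved by splitting tiles into unit tiles and then injecting the complement of $\St$ into $\St$. In general a tile cannot be split into shortest tiles, and $\St$ may contain far fewer than half of all tilings. Our main new tool is Lemma \ref{expand}, which says that a small family outside $\St$ excludes at least twice as many tilings from $\St$. To prove it we move every cut by one place, an operation also used by Talbot \cite{TAL} for separated sets. The result is no longer a tiling of the board, but we show that the ends can always be repaired, and that the loss this causes is outweighed by making local changes along the whole board.

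It is convenient to make some reductions now. We may divide $n$ and all the lengths by $\gcd\Lambda$, since $\T_n$ is empty if this number does not divide $n$. If we then have $a=1$, Theorem \ref{TOMthm} applies. So from now on
\[
\Lambda\textrm{ is finite},\qquad \gcd\Lambda=1,\qquad a\geq 2.
\]
Let $b$ be the least length not divisible by $a$, and let $c=\max\Lambda$. Define $\rho\in(0,1)$ and $p$ by
\[
\sum_{\lambda\in\Lambda}\rho^\lambda=1,\qquad p=\rho^a.
\]
The renewal theorem \cite{EFP} gives a constant $\kappa>0$ such that
\begin{equation}
\label{renewal}
t_m\rho^m\to\kappa\quad\textrm{as }m\to\infty.
\end{equation}
In particular all sufficiently long intervals with integer endpoints can be tiled, and $|\St|/t_n\to p$.

Call $\Lambda$ \emph{sparse} if $p>1/2$ and \emph{dense} if $p<1/2$. Thus $\Lambda$ is dense exactly when $\sum_{\lambda}2^{-\lambda/a}>1$. The case $p=1/2$ does not occur. Indeed, $1,\rho,\ldots,\rho^{a-1}$ would then be linearly independent over $\mathbb{Q}$, and the term $\rho^b$ would make $\sum_\lambda\rho^\lambda$ irrational.

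Section 2 proves the conjecture for sparse sets of lengths. Section 3 proves it for dense sets, where we also find the extremal families. We do not classify the extremal families in the sparse case, and we do not estimate how large $n$ must be.

Throughout, $\PP$ and $\EE$ refer to a uniformly random tiling. Constants may depend on $\Lambda$, and $o(1)$ terms tend to zero uniformly over the families involved.

\section{The Erd\H os-Ko-Rado theorem for sparse sets of lengths}
\begin{theorem}
\label{sparse}
Let $\Lambda$ be sparse and let $n$ be sufficiently large. If $\A\subseteq\T_n$ is intersecting then $|\A|\leq t_{n-a}$.
\end{theorem}

Call a tile \emph{short} if its length is $a$, and \emph{long} otherwise. A long tile is \emph{regular} if its length is a multiple of $a$, and \emph{irregular} otherwise. Write $\T_m^{LS}$ for the set of tilings in $\T_m$ that begin with a long tile and end with a short one, and define $\T_m^{SL}$, $\T_m^{SS}$ and $\T_m^{LL}$ in the same way.

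Here is an outline of the argument. A compression allows us to ignore intersections in regular tiles. We then pair $\T_n^{LS}$ with $\T_n^{SL}$ so that $\A$ contains at most one tiling from each pair. It remains to compare the members of $\A$ in $\T_n^{LL}$ with the tilings that $\A$ misses in $\T_n^{SS}$.

If we cut a member of $\T_n^{LL}$ between two short tiles and apply the pairing to both parts, we obtain a member of $\T_n^{SS}$ with two long tiles at the cut. As $p>1/2$, cuts of the first kind are more common than cuts of the second. This forces a counterexample to have very few members in $\T_n^{LL}$, and these are dealt with by the expansion lemma.

\begin{proof}[Proof of Theorem \ref{sparse}]
Call two tilings \emph{almost disjoint} if every tile they share is regular. We use four lemmas, which are proved after the theorem. None of them requires $\Lambda$ to be sparse.

\begin{lemma}
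\label{compress}
For every intersecting family in $\T_n$ there is a family in $\T_n$ of the same size in which no two members are almost disjoint.
\end{lemma}

\begin{lemma}
\label{pair}
For every $m\geq1$ there is a bijection $\Phi:\T_m^{LS}\to\T_m^{SL}$ such that $T$ and $\Phi(T)$ are almost disjoint for all $T$.
\end{lemma}

By Lemma \ref{compress} we may assume that no two members of $\A$ are almost disjoint. Lemma \ref{pair} then gives
\[
|\A\cap(\T_n^{LS}\cup\T_n^{SL})|\leq|\T_n^{SL}|.
\]
Put $\F=\A\cap\T_n^{LL}$ and $\G=\T_n^{SS}\setminus\A$. Since $\St=\T_n^{SS}\cup\T_n^{SL}$, we have $|\A|\leq|\St|+|\F|-|\G|$. So suppose for a contradiction that $|\F|>|\G|$.

\begin{lemma}
\label{average}
Fix $w$ and $C$, and let $\B\subseteq\T_n$. For each integer $x\in[n/3,n/2]$ let $Z_x:\T_n\to[0,C]$ depend only on the cuts in $[x-w,x+w]$. Then the average over $x$ of
\[
|\EE(1_\B Z_x)-\PP(\B)\,\EE Z_x|
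\]
is $o(1)$ as $n\to\infty$.
\end{lemma}

Let $E_x$ be the event that $x$ is a cut between two short tiles, and $F_x$ the event that $x$ is a cut between two long tiles. For $x\in[n/3,n/2]$, (\ref{renewal}) gives
\begin{eqnarray*}
\PP(E_x)&=&t_{x-a}t_{n-x-a}/t_n\ =\ \kappa p^2+o(1),\\
\PP(F_x)&=&(t_x-t_{x-a})(t_{n-x}-t_{n-x-a})/t_n\ =\ \kappa(1-p)^2+o(1).
\end{eqnarray*}
Given $T\in\F\cap E_x$, apply $\Phi$ to the part of $T$ on the left of $x$ and $\Phi^{-1}$ to the part on the right. The result lies in $\T_n^{SS}\cap F_x$. It is almost disjoint from $T$, so it is not in $\A$. This map is injective, and hence
\[
\PP(\F\cap E_x)\leq\PP(\G\cap F_x).
\]
By Lemma \ref{average} we can choose $x$ so that both sides factorise up to $o(1)$. Therefore
\[
p^2\,\PP(\F)\leq(1-p)^2\,\PP(\G)+o(1)\leq(1-p)^2\,\PP(\F)+o(1).
\]
Since $p>1/2$, it follows that $\PP(\F)=o(1)$.

\begin{lemma}
\label{expand}
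There is $\varepsilon>0$ such that the following holds for all large $n$. Let $\B\subseteq\T_n\setminus\St$ satisfy $|\B|\leq\varepsilon t_n$. Then at least $2|\B|$ members of $\St$ are disjoint from some member of $\B$. If $\B\subseteq\T_n^{LL}$ then the same is true with $\T_n^{SS}$ in place of $\St$.
\end{lemma}

Taking $\B=\F$ gives $|\G|\geq2|\F|$, which is a contradiction.
\end{proof}

We turn to the proofs of the lemmas. The first is the compression argument of Tompkins \cite{TOM}, who notes its similarity to one of Ku and Renshaw \cite{KR}.

\begin{proof}[Proof of Lemma \ref{compress}]
Let $\A$ be intersecting and fix a regular tile $I$. For a tiling $T$ containing $I$, let $T'$ be obtained by splitting $I$ into short tiles. Replace each such $T\in\A$ by $T'$, unless $T'\in\A$ already. This preserves the size of the family.

Any two new members intersect inside $I$. Suppose that a new member $T'$ is disjoint from a member $U$ that was not replaced. Then $T\cap U=\{I\}$. As $U$ was not replaced we have $U'\in\A$, but $U'$ is disjoint from $T$. So the family remains intersecting.

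Each step that changes the family increases its total number of tiles. We therefore reach an intersecting family that is closed under splitting regular tiles. If two of its members were almost disjoint, splitting all their common tiles in one of them would give two disjoint members.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pair}]
We first treat words with no irregular tile, following \cite{TOM}. This step is vacuous if there are no regular tiles, so let $da$ be the least length of a regular tile. For $j\geq1$ let $r_j$ be the number of tilings of $[0,ja]$ by regular tiles. Then $r_j=0$ for $j<d$, and $r_{j+d}\geq r_j$ for all $j$. Any $k$ consecutive terms of this sequence can therefore be moved back, in steps of $d$ and without increasing their sum, until the first index lies in $[1,d]$. Hence
\begin{equation}
\label{slide}
r_1+\cdots+r_k\leq r_{h-1}+\cdots+r_{h-k}\qquad(1\leq k<h).
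\end{equation}

Fix $h$. List the words $Wa^{h-j}$ of total length $ha$ in increasing order of $j$, and the words $a^iV$ of total length $ha$ in increasing order of $i$. Here $1\leq i,j<h$, and $V,W$ consist of regular tiles. Both lists have $r_1+\cdots+r_{h-1}$ entries. If we pair them in order then $i\leq j$ in each pair, by (\ref{slide}), so paired words share no short tile.

A word with no irregular tile that begins with a long tile and ends with a short one factors uniquely into words of the form $Wa^{h-j}$. Similarly, one that begins with a short tile and ends with a long one factors uniquely into words of the form $a^iV$. Working factor by factor gives a bijection $\Psi$ between these two kinds of word. It preserves total length, and no word shares a short tile with its image.

Now every $T\in\T_m^{LS}$ can be written uniquely as
\[
T=P_0\;\nu_1a^{k_1}\;P_1\;\cdots\;\nu_qa^{k_q}\;P_q\;a,
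\]
where $q\geq0$, the $\nu_i$ are irregular, $k_i\geq0$, and each $P_i$ has no irregular tile and either is empty or begins with a long tile. Define $Q_i$ by $aQ_i=\Psi(P_ia)$, taking $Q_i$ to be empty if $P_i$ is, and set
\[
\Phi(T)=a\;Q_0\;a^{k_1}\nu_1\;Q_1\;\cdots\;a^{k_q}\nu_q\;Q_q.
\]
Every member of $\T_m^{SL}$ has a unique expression of this form in which each $Q_i$ has no irregular tile and either is empty or ends with a long tile. So $\Phi$ is a bijection.

Suppose that $\nu_ia^{k_i}$ occupies $[y_i,x_i]$ in $T$. Then $a^{k_i}\nu_i$ occupies $[y_i+a,x_i+a]$ in $\Phi(T)$. The $i$th irregular tile of $\Phi(T)$ starts at $y_i+(k_i+1)a$, which lies strictly between $y_i$ and $x_i$. So no irregular tile is shared.

There are three kinds of short tile in $T$. Those in $a^{k_i}$ lie in $[y_i+a,x_i+a]$ and start at points congruent to $y_i+\nu_i$ modulo $a$. The short tiles of $\Phi(T)$ in this interval start at points congruent to $y_i$, so none is shared. Those in $P_i$ lie in the interval occupied by $Q_i$, and are not shared by the choice of $\Psi$. Finally, the last tile of $T$ is not shared because $\Phi(T)$ ends with a long tile.
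\end{proof}

Lemmas \ref{average} and \ref{expand} depend on three further facts. The first is that distant parts of a random tiling are nearly independent.

\begin{lemma}
\label{mix}
For every $\eta>0$ there is an integer $M$ such that the following holds whenever $0\leq x$ and $x+M\leq y\leq m$. If $E\subseteq\T_m$ is determined by the cuts in $[0,x]$ and $F\subseteq\T_m$ by the cuts in $[y,m]$, then
\[
|\PP(E\cap F)-\PP(E)\PP(F)|\leq\eta\,\PP(E)\PP(F).
\]
\end{lemma}

\begin{proof}
Let $u$ be the first cut with $u\geq x$ and $v$ the last cut with $v\leq y$. Then $E$ depends only on the part of the tiling before $u$, and $F$ only on the part after $v$. Any given pair of possible parts has probability $t_{v-u}/t_m$. Since $v-u\geq M-2c$, this equals $(1+o(1))\kappa\rho^u\rho^{-v}/t_m$ as $M\to\infty$, uniformly in the parts. So their joint distribution is within a factor $1+o(1)$ of a product measure, and hence within such a factor of the product of its marginals.
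\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
Let $N$ be the number of values of $x$. Fix $\eta>0$ and take $M$ from Lemma \ref{mix}. The covariance of $Z_x$ and $Z_{x'}$ has absolute value at most $C^2$, and at most $\eta C^2$ if $|x-x'|\geq M+2w$. With a suitable choice of signs, the Cauchy--Schwarz inequality gives
\[
\sum_x|\mathrm{Cov}(1_\B,Z_x)|=\mathrm{Cov}\Big(1_\B,\sum_x\pm Z_x\Big)\leq C\sqrt{2(M+2w)N+\eta N^2}.
\]
Divide by $N$, let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

The second fact is that one tiling cannot block all the tilings of a long interval. This is false for $\Lambda=\{1,2\}$, so our assumption that $a\geq2$ matters here.

\begin{lemma}
\label{connect}
There is an integer $\ell$ such that, for any tiling $Y$ of an interval and any integers $u,v$ with $v-u\geq\ell$, some tiling of $[u,v]$ is disjoint from $Y$.
\end{lemma}

\begin{proof}
Extend $Y$ to the whole line using short tiles. Form a directed graph on $\mathbb{Z}$ with an arc from $x$ to $x+\lambda$ for each tile $[x,x+\lambda]\notin Y$. At each vertex the in-degree equals the out-degree, and both are positive. Let $R$ be the set of vertices reachable from $u$. We must show that $v\in R$.

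Let $\phi(x)$ count the arcs that start in $R\cap(-\infty,x]$ and end beyond $x$. Then $0\leq\phi(x)\leq\sigma$, where $\sigma=\sum_{\lambda\in\Lambda}\lambda$. If $x\notin R$ then $\phi(x)=\phi(x-1)$. If $x\in R$ then $\phi(x)-\phi(x-1)$ is the number of arcs entering $x$ from outside $R$. So at most $\sigma$ arcs enter $R$ from outside, and none leaves it.

Call a tile \emph{mixed} if exactly one of its endpoints is in $R$. We have shown that at most $\sigma$ mixed tiles are not in $Y$. Let $K$ be a large constant and put $\ell=2K(\sigma+1)$. Then $[u,v]$ contains an interval $I=[z,z+2K]$ in which every mixed tile belongs to $Y$. We claim that $[z,z+K]$ contains no mixed tile.

Suppose that $[x,x+\lambda]$ is mixed, that $[x,x+2c]\subseteq I$, and that $\lambda'\in\Lambda\setminus\{\lambda\}$. The tiles
\[
[x,x+\lambda],\quad[x,x+\lambda'],\quad[x+\lambda,x+\lambda+\lambda'],\quad[x+\lambda',x+\lambda+\lambda']
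\]
form a cycle, so an even number of them are mixed. The first is in $Y$, so the second is not in $Y$ and is not mixed. Thus
\begin{equation}
\label{square}
[x+\lambda,x+\lambda+\lambda']\quad\textrm{or}\quad[x+\lambda',x+\lambda+\lambda']\quad\textrm{is mixed.}
\end{equation}
In the second case both $[x,x+\lambda]$ and its translate by $\lambda'$ are in $Y$, so $\lambda'-\lambda$ is a sum of lengths. This is impossible if $\lambda>a=\lambda'$. It is also impossible if $\lambda=a$ and $\lambda'=b$, by the definition of $b$. So a mixed long tile is followed by a mixed short tile, and a mixed short tile is followed by a mixed tile of length $b$.

If the claim fails then $Y$ therefore contains a stretch $abab\cdots$ of mixed tiles inside $I$, which is as long as we please if $K$ is large. Translate so that this stretch starts at $0$, and put $m=a+b$. Its tiles are the only mixed tiles in the interval it occupies. For $\lambda'\in\Lambda\setminus\{a,b\}$, applying (\ref{square}) to $[0,a]$ shows that $[\lambda',\lambda'+a]$ is mixed, so $m$ divides $\lambda'$. As $\gcd\Lambda=1$, it follows that $\gcd(a,m)=1$. Now the tiling $a^m$ of $[0,am]$ has exactly one mixed tile, while the tiling $(ab)^a$ has $2a$. But the parity of the number of mixed tiles in a tiling depends only on the endpoints of the interval. This proves the claim.

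Each of $z,\ldots,z+c-1$ is joined to $z+K$ by a tiling, so by the claim either all or none of these $c$ points lie in $R$. At least one does, as we see by following arcs from $u$. Every vertex receives an arc from one of the $c$ preceding vertices, so $R$ contains every integer from $z$ onwards, including $v$.
\end{proof}

The third fact concerns local changes. Call two tilings of an interval \emph{close} if they are equal, or if one is obtained from the other by a single move of one of these kinds:
\begin{itemize}
\item[(i)] exchange two adjacent tiles of different lengths;
\item[(ii)] retile a stretch of consecutive tiles, using only lengths that do not occur in that stretch.
\end{itemize}
This is a symmetric relation. Write $X+1$ for the translate of a tiling $X$ by one place.

\begin{lemma}
\label{moves}
(a) Any two members of $\T_m$ are joined by a chain of close tilings.

(b) Suppose that $X$ is obtained by dividing a tiling $Y$ at some of its cuts and replacing each piece by a close tiling. Then $X+1$ is disjoint from $Y$.
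\end{lemma}

\begin{proof}
(a) Use exchanges to bring the lengths common to the two words, counted with multiplicity, to the front of both words in the same order. The remainders have the same total length and no length in common, so one move of type (ii) suffices.

(b) By dividing further, we may assume that each piece is a single unchanged tile, an exchanged pair or a retiled stretch. Suppose that $[x,x+\lambda]\in X$ and $[x+1,x+\lambda+1]\in Y$. Since $\lambda\geq2$ these tiles overlap, so they lie in the same piece. This piece is not an unchanged tile. It is not an exchanged pair, since there each tile moves by at least $a\geq2$. It is not a retiled stretch, since the two tiles have equal length.
\end{proof}

The proof of Lemma \ref{expand} uses two known ideas about entropy. One is approximate factorisation for nearly independent variables, due to Cesi \cite{CES}; see also Caputo and Parisi \cite{CP} for factorisation into even and odd sites. The other is the spreading of sets under independent noise, due to Ahlswede and G\'acs \cite{AG}. We prove what we need of both.

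\begin{proof}[Proof of Lemma \ref{expand}]
We may assume that $\B\neq\emptyset$. Let $Y$ be uniformly distributed on $\B$. Write $H$ for entropy and $D(\nu\|\pi)$ for relative entropy, with natural logarithms. For functions $V,W$ of a tiling, let $D(V\mid W)$ be the expected relative entropy of the law of $V(Y)$ given $W(Y)$, with respect to the corresponding conditional law for a uniform member of $\T_n$. These quantities satisfy the chain rule, and
\[
D(Y)=\log(t_n/|\B|)\geq\log(1/\varepsilon).
\]

\emph{Step 1: choosing tiles to keep.} Take $M$ from Lemma \ref{mix} with $\eta=1/5$, and put $g=M+2c$ and $k=\lfloor n/g\rfloor$. For $1\leq i<k$ let $G_i$ be the tile containing $[ig,ig+1]$, and let $G_k$ be a constant. Write $G=(G_1,\ldots,G_{k-1})$, and let $G^0$ and $G^1$ be its subsequences of even and odd index. We show that
\begin{equation}
\label{factor}
D(Y\mid G^0)+D(Y\mid G^1)\geq D(Y)/2.
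\end{equation}

Fix $i$ and a value of $G_{<i}=(G_1,\ldots,G_{i-1})$. Let $\nu$ and $\pi$ be the conditional laws of $(G_i,G_{i+1})$ for $Y$ and for a uniform tiling, with marginals $\nu_1,\nu_2$ and $\pi_1,\pi_2$. Put $D_j=D(\nu_j\|\pi_j)$. Lemma \ref{mix}, applied to the part of the board after $G_{i-1}$ (the whole board if $i=1$), shows that $\pi=h\pi_1\pi_2$ with $|h-1|\leq1/5$. By the inequalities of Jensen and Pinsker,
\begin{eqnarray*}
D_1+D_2-D(\nu\|\pi)&=&\sum\nu\log\frac{h\nu_1\nu_2}{\nu}\ \leq\ \log\sum h\nu_1\nu_2\\
&\leq&\sum(h-1)\nu_1\nu_2\\
&=&\sum(h-1)(\nu_1-\pi_1)(\nu_2-\pi_2)\\
&\leq&\tfrac15\sqrt{2D_1}\sqrt{2D_2}\ \leq\ \tfrac15(D_1+D_2).
\end{eqnarray*}
Put $d_i=D(G_i\mid G_{<i})$, so that $d_k=0$. Averaging over $G_{<i}$ gives
\[
d_i+D(G_{i+1}\mid G_{<i})\leq\tfrac54(d_i+d_{i+1}),
\]
and hence
\[
D(G_i\mid G_{<i},G_{i+1})=d_i+d_{i+1}-D(G_{i+1}\mid G_{<i})\geq\tfrac14(3d_i-d_{i+1}).
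\]
For a uniform tiling the $G_i$ form a Markov chain. So by convexity the left side cannot decrease if we condition on further $G_j$ with $j>i+1$. The chain rule now gives
\[
D(G\mid G^0)+D(G\mid G^1)\geq\sum_{i=1}^{k-1}\tfrac14(3d_i-d_{i+1})\geq D(G)/2.
\]
Since $D(Y\mid G^j)=D(G\mid G^j)+D(Y\mid G)$ and $D(Y)=D(G)+D(Y\mid G)$, this proves (\ref{factor}). Let $G^*$ be one of $G^0,G^1$ for which $D(Y\mid G^*)\geq D(Y)/4$.

\emph{Step 2: changing the other tiles.} The tiles of $G^*$ leave gaps of length at most $3g$ on the board. For each $m\leq3g$ with $t_m>0$, choose a symmetric stochastic matrix $P_m$ on $\T_m$ whose positive entries correspond exactly to the close pairs. Let $\pi$ now be the uniform law on $\T_m$. By Lemma \ref{moves}(a), $P_m$ is irreducible, and its diagonal is positive. So there is $\theta<1$ with $\|\nu P_m-\pi\|_2\leq\theta\|\nu-\pi\|_2$ for every law $\nu$. The function $s\log s-s^2/2$ is convex on $[0,1]$, and therefore
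\[
H(\nu P_m)-H(\nu)\geq\tfrac12\big(\|\nu\|_2^2-\|\nu P_m\|_2^2\big)\geq\tfrac12(1-\theta^2)\|\nu-\pi\|_2^2.
\]
Also $D(\nu\|\pi)\leq t_m\|\nu-\pi\|_2^2$. As there are only finitely many $m$, some constant $\gamma>0$ satisfies
\begin{equation}
\label{gain}
H(\nu P_m)\geq H(\nu)+\gamma(\log t_m-H(\nu))
\end{equation}
for all of them and all $\nu$.

Condition on $G^*$, and let $Y_1,\ldots,Y_q$ be the parts of $Y$ in the gaps, which have lengths $m_1,\ldots,m_q$. Replace each $Y_i$ by a tiling $X_i$, using independent steps of the matrices $P_{m_i}$. Let $X$ be the resulting tiling of $[0,n]$. Given $Y_{<i}$, the variables $X_i$ and $X_{<i}$ are independent. So (\ref{gain}) gives
\[
H(X_i\mid X_{<i})\geq H(X_i\mid Y_{<i})\geq H(Y_i\mid Y_{<i})+\gamma\big(\log t_{m_i}-H(Y_i\mid Y_{<i})\big).
\]
In a uniform tiling with given $G^*$, the gaps are tiled uniformly and independently. Also $G^*$ takes the same value on $X$ as on $Y$. Summing over $i$ and averaging over $G^*$, we obtain
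\[
H(X)\geq H(Y)+\gamma D(Y\mid G^*)\geq\log|\B|+\tfrac{\gamma}{4}\log(1/\varepsilon).
\]
Thus $X$ takes at least $\varepsilon^{-\gamma/4}|\B|$ values.

\emph{Step 3: shifting and repairing the ends.} For each value $X$, fix a tiling $Y\in\B$ from which it can arise. By Lemma \ref{moves}(b), $X+1$ is disjoint from $Y$. Let $u$ and $v$ be the first and last cuts of $X+1$ in $[a+\ell,n-a-\ell]$. Keep the tiles of $X+1$ between $u$ and $v$, add the tile $[0,a]$, and use Lemma \ref{connect} to tile $[a,u]$ and $[v,n]$ disjointly from $Y$. Since $Y\notin\St$, this gives a tiling $X^*\in\St$ disjoint from $Y$. If $\B\subseteq\T_n^{LL}$ we instead finish by tiling $[v,n-a]$ and adding $[n-a,n]$, so that $X^*\in\T_n^{SS}$.

The tilings $X^*$ and $X+1$ have the same cuts in $[a+\ell+c,n-a-\ell-c]$. So at most $C=4^{a+\ell+c+1}$ values of $X$ give the same $X^*$. Choosing $\varepsilon$ with $\varepsilon^{-\gamma/4}\geq2C$ completes the proof.
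\end{proof}

\section{The Erd\H os-Ko-Rado theorem for dense sets of lengths}
\begin{theorem}
\label{dense}
Let $\Lambda$ be dense and let $n$ be sufficiently large. If $\A\subseteq\T_n$ is intersecting then $|\A|\leq t_{n-a}$, with equality only if $\A=\St$ or $\A=\St'$.
\end{theorem}

An endpoint star now contains fewer than half of all tilings, so a pairing cannot give the bound. Instead we attach a random length to each point of the board and use these lengths to lay tiles inwards from both ends. The space left in the middle is filled in one of two ways which never share a tile. This turns $\A$ into a pair of families of sequences. A stability result for such pairs shows that most of $\A$ lies in an endpoint star, and Lemma \ref{expand} finishes the proof.

\begin{proof}[Proof of Theorem \ref{dense}]
Suppose that $|\A|\geq t_{n-a}$, so that $\PP(\A)\geq p-o(1)$. We show that $\A$ is an endpoint star. The two lemmas below are proved at the end of the section.

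\begin{lemma}
\label{colours}
There are an integer $w\geq2c$ and tilings $R_{uv}$ and $B_{uv}$ of $[u,v]$, for $0\leq u<c$ and $w-c<v\leq w$, such that every $R_{uv}$ is disjoint from every $B_{u'v'}$.
\end{lemma}

For an integer $x\in[n/3,n/2]$, put
\[
J=\{0,\ldots,x-1\}\cup\{x+w+1,\ldots,n\}.
\]
Let $\mu$ be the product measure on $\Lambda^J$ in which each coordinate equals $\lambda$ with probability $\rho^\lambda$. Given $\xi\in\Lambda^J$, we lay tiles as follows. Start at $0$ and, whenever the current point is $j<x$, lay $[j,j+\xi_j]$ and move to its right end. This stops at a point $x+u$ with $0\leq u<c$. Similarly start at $n$ and, whenever the current point is $j>x+w$, lay $[j-\xi_j,j]$ and move to its left end. This stops at a point $x+v$ with $w-c<v\leq w$. Filling $[x+u,x+v]$ with a translate of $R_{uv}$ or of $B_{uv}$ gives two tilings $T^R(\xi),T^B(\xi)\in\T_n$. Let
\[
\F=\{\xi:T^R(\xi)\in\A\},\qquad\G=\{\xi:T^B(\xi)\in\A\}.
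\]
By Lemma \ref{colours}, a tile common to $T^R(\xi)$ and $T^B(\zeta)$ must start before $x$ or end after $x+w$. So every member of $\F$ agrees with every member of $\G$ in some coordinate.

Let $T\in\T_n$, and let $x+u$ and $x+v$ be its first and last cuts in $[x,x+w]$. The probability that $T^R(\xi)=T$ is $\rho^{n-(v-u)}$ if the part of $T$ between these cuts is a translate of $R_{uv}$, and is zero otherwise. So the density of the law of $T^R$ with respect to $\PP$ depends only on the cuts in $[x,x+w]$. It has mean $1$, and by (\ref{renewal}) it is bounded by a constant. The same holds for $T^B$. By Lemma \ref{average} we can therefore choose $x$ so that
\begin{equation}
\label{transfer}
\mu(T^R\in\B)=\PP(\B)+o(1),\qquad\mu(T^B\in\B)=\PP(\B)+o(1)
\end{equation}
for each of the three families $\B=\A$, $\A\setminus\St$ and $\A\setminus\St'$. In particular $\mu(\F),\mu(\G)\geq p-o(1)$.

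\begin{lemma}
\label{stable}
Suppose that $p<1/2$ and $0\leq\delta\leq p/2$. Let $\F,\G\subseteq\Lambda^J$ both have measure at least $p-\delta$, and suppose that every member of $\F$ agrees somewhere with every member of $\G$. Then for some $j\in J$ one of the two families differs from $\{\xi:\xi_j=a\}$ by a set of measure $O(\delta)$. The implied constant depends only on $\Lambda$.
\end{lemma}

Since $T^R$ and $T^B$ play the same role, we may assume that
\begin{equation}
\label{near}
\mu(\F\,\triangle\,\{\xi:\xi_j=a\})=o(1).
\end{equation}
We claim that $j=0$ or $j=n$. Suppose that $0<j<x$, and let $E$ be the event that $j$ is not a cut of $T^R(\xi)$. This event depends only on the coordinates before $j$. The tiles laid from the left reach a first point in $[j-c,j-1]$. From there, either a tile of length $c$, or a short tile followed by one of length $c$, passes over $j$. So $\mu(E)\geq\rho^{a+c}$. On $E$, membership of $\F$ does not depend on $\xi_j$. Hence the left side of (\ref{near}) is at least $p\rho^{a+c}$, a contradiction for large $n$. The case $x+w<j<n$ is symmetric.

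Suppose then that $j=0$. By (\ref{transfer}) and (\ref{near}) we have $\PP(\A\setminus\St)=o(1)$. Lemma \ref{expand} now gives $|\St\setminus\A|\geq2|\A\setminus\St|$, and so
\[
|\A|\leq|\St|-|\A\setminus\St|.
\]
As $|\A|\geq|\St|$, this forces $\A=\St$. If $j=n$, the reflected argument gives $\A=\St'$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{colours}]
Choose $z\geq c$ so that $[u,z]$ can be tiled for all $0\leq u<c$. Choose $w\geq2z+2c+\ell$ so that $[z,w-z]$ has a tiling $Y$, and colour the tiles of $Y$ red. For each $0\leq y<z$ such that $[y,z]$ can be tiled, colour red the first tile of one such tiling. For each $w-z<y\leq w$ such that $[w-z,y]$ can be tiled, colour red the last tile of one such tiling. Then each of the required intervals $[u,v]$ has a tiling $R_{uv}$ by red tiles.

At most one red tile starts at any point before $z$, and $|\Lambda|\geq2$. So we can lay uncoloured tiles from $u$ to some point of $[z,z+c)$. In the same way we can lay uncoloured tiles backwards from $v$ to some point of $(w-z-c,w-z]$. These two points are at least $\ell$ apart, and every red tile between them belongs to $Y$. Lemma \ref{connect} now completes a tiling $B_{uv}$ with no red tile.
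\end{proof}

Lemma \ref{stable} is a variant of Friedgut's stability theorem \cite{FRI}. We reduce from sequences to sets by shifting, as in Frankl and F\"uredi \cite{FF}, and then compare two biased measures, as in Ellis, Keller and Lifshitz \cite{EKL}.

\begin{proof}[Proof of Lemma \ref{stable}]
Fix $j\in J$ and $\lambda\in\Lambda\setminus\{a\}$. If $\xi_j=\lambda$, let $\xi'$ be obtained from $\xi$ by changing this coordinate to $a$. In each of $\F$ and $\G$, replace every such $\xi$ by $\xi'$ unless $\xi'$ is already in that family.

This preserves the agreement condition. For suppose that a new member $\xi'$ of $\F$ agrees nowhere with a member $\zeta$ of the new $\G$. Then $\zeta_j\neq a$, so $\zeta$ is an old member that was not replaced, and it agrees with $\xi$ only at $j$. Hence $\zeta'$ was in $\G$. But $\zeta'$ agrees nowhere with $\xi$. The case of a new member of $\G$ is the same.

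Repeating these operations, we reach families $\F^*$ and $\G^*$ that are closed under changing coordinates to $a$. Each replacement multiplies the measure of a sequence by at least $1/\rho$. Summing over the operations gives
\begin{equation}
\label{moved}
\mu(\F\,\triangle\,\F^*)\leq\frac{1+\rho}{1-\rho}\,\big(\mu(\F^*)-\mu(\F)\big),
\end{equation}
and likewise for $\G$.

Any $\xi\in\F^*$ and $\zeta\in\G^*$ are both equal to $a$ in some coordinate. Otherwise we could change $\xi$ to $a$ wherever they agree, and the result would agree nowhere with $\zeta$. Consider the two up-sets in $2^J$ generated by the sets $\{j:\xi_j=a\}$, for $\xi\in\F^*$ and for $\xi\in\G^*$ respectively. The complement of a member of one cannot lie in the other, so one of them contains at most half of all subsets of $J$. Call it $\U$, and suppose that it comes from $\F^*$.

Form a random subset of $J$ by including each element independently with probability $q$. Let $f(q)$ be the probability that it lies in $\U$. Then
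\[
f(p)\geq\mu(\F^*)\geq\mu(\F)\geq p-\delta,\qquad f(1/2)\leq1/2,
\]
and in particular $0<f(q)<1$ for $0<q<1$. Let $I_j(q)$ be the probability that membership of $\U$ depends on whether $j$ is included, and let $I(q)=\max_jI_j(q)$. We use three standard identities for an up-set, where $\hat u(S)$ denotes the $q$-biased Fourier coefficients of its indicator function (see \cite[Section 8.4]{OD}):
\[
f'=\sum_jI_j,\qquad\sum_S|S|\,\hat u(S)^2=q(1-q)\sum_jI_j,\qquad\hat u(\{j\})^2=q(1-q)I_j^2.
\]
With Parseval's identity they give
\[
f(1-f)=\sum_{S\neq\emptyset}\hat u(S)^2\leq\frac{q(1-q)}{2}\sum_j(I_j+I_j^2)\leq q(1-q)\,\frac{1+I}{2}\,f'.
\]
So the function $\psi(q)=\log\frac{f(q)}{1-f(q)}-\log\frac{q}{1-q}$ satisfies
\[
\psi'(q)\geq\frac{1-I(q)}{q(1-q)(1+I(q))}\geq2(1-I(q))\geq0.
\]
Now $\psi(1/2)\leq0$ and $\psi(p)\geq-O(\delta)$. It follows that $f(p)\leq p$, and that $I_j(q)\geq1-O(\delta)$ for some $j$ and some $q\in[p,1/2]$.

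For this $j$ and $q$, the probability of $\U$ given that $j$ is not included is at most $1-I_j(q)=O(\delta)$. As $\U$ is an up-set, the same bound holds with $p$ in place of $q$. Thus $\mu(\F^*\setminus\{\xi:\xi_j=a\})=O(\delta)$. Since $\mu(\F^*)\geq p-\delta$, we obtain
\[
\mu(\F^*\,\triangle\,\{\xi:\xi_j=a\})=O(\delta).
\]
Finally $\mu(\F^*)-\mu(\F)\leq f(p)-(p-\delta)\leq\delta$, so by (\ref{moved}) the same estimate holds for $\F$.
\end{proof}

Together with the reductions in the introduction, Theorems \ref{sparse} and \ref{dense} prove Conjecture \ref{TOMcon}.

\end{document}
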